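# Eigenvector phases around coalescing points of arbitrary Jordan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieci and Pugliese computed the phases that eigenvectors of a two-parameter complex matrix function acquire around a generic cuspidal point, where a single 2×2 Jordan block forms. We extend their theorem to every Jordan structure, assuming only that the distance to the degenerate matrices grows linearly. This assumption holds for generic first derivatives and cannot be weakened to any higher power. We determine exactly which Jordan structures force quantized limiting phases. For loops of any size, we bound the non-topological part of the phase by a pseudospectral gap, with a sharp constant independent of the dimension.

## 1. Setting and known results

Norms are Euclidean or spectral. Let $\Sigma\subset\mathbb C^{n\times n}$ be the set of matrices with a multiple eigenvalue, and let $\operatorname{disc}A=\prod_{i<j}(\lambda_i-\lambda_j)^2$. Two real parameters are written $\xi=\xi_1+i\xi_2=|\xi|e^{i\phi}$.

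Consider a simple eigenvalue of a $C^1$ path of matrices, with left eigenvector $w(t)$, a row. A right eigenvector $v(t)$ is *parallel* if $w\dot v=0$. If $u(t)$ is any $C^1$ right eigenvector, the parallel ones are the constant multiples of
$$u(t)\exp\Big(-\int_0^t\frac{w\dot u}{wu}\Big).\tag{1}$$

Along a 1-periodic loop with simple spectrum, parallel eigenvectors satisfy
$$v_j(1)=h_j\,v_{\sigma(j)}(0)$$
for a permutation $\sigma$ and numbers $h_j\neq0$. Rescaling the $v_j$ to constant length gives the eigenvectors used in [DP], whose phases are therefore $\alpha_j=\arg h_j$. The product of the $h_j$ over a cycle of $\sigma$ does not depend on the initial vectors. We call it the *multiplier* of the cycle.

The best previous results known to us are the following.

* **One 2×2 block.** At a generic cuspidal point (GCP), exactly two eigenvalues coalesce and their discriminant has invertible differential. Dieci and Pugliese [DP, Theorems 2.13, 2.22, 2.28] prove that a loop around one GCP exchanges these eigenvalues and that $\sum\alpha_j\equiv\pi \pmod{2\pi}$. For loops of size $s\to0$ they obtain $\alpha_{1,2}=\pm\pi/2+O(\sqrt s)$ and $\alpha_j=O(s)$ for $j\ge3$. They also treat two GCPs. Mailybaev, Kirillov and Seyranian [MKS] had found the multiplier $-1+O(s^2)$ of the exchanged pair, and noted that triple degeneracies require separate study.
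* **One larger block.** Third-order points are studied in [DG]. For a perturbed single $m\times m$ Jordan block, Höller, Read and Harris [HRH] computed the leading term of the integrand in (1). In the notation below it is $\frac{m-1}{2m}\dot\mu/\mu$.
* **Several blocks.** Lidskii's theory [L, MBO] gives the leading eigenvalue asymptotics and the limiting eigenvector directions. This does not give the phases, because the denominator $wu$ in (1) tends to zero. Such degeneracies occur in lattice models [BS].
* **Finite loops.** The total phase is determined by the parity of $\sigma$ [HZ, R]. Individual phases are in general not topological [MM].

## 2. Results

### Transversal coalescing points

Let $A$ be $C^1$ near $0\in\mathbb R^2$, with $A_0=A(0)\in\Sigma$ and differential $A'=DA(0)$. We call the coalescing point $0$ *transversal* if, for some $c>0$,
$$\operatorname{dist}(A(\xi),\Sigma)\ge c|\xi|\quad\text{for small }\xi .\tag{2}$$
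Every GCP is transversal. Indeed, there $|\operatorname{disc}A(\xi)|\ge c|\xi|$, while $\operatorname{disc}$ is locally Lipschitz and vanishes on $\Sigma$.

A constant similarity preserves transversality and parallelism. For the local results we therefore take $A_0$ in upper triangular Jordan form.

Fix an eigenvalue $\lambda_0$ of $A_0$. Suppose it has $r_a$ blocks of size $m_a$, where $m_1>\dots>m_q$, and list the blocks by decreasing size. Let the columns of $X$ be the standard basis vectors at the first position of each block. Define $Z$ in the same way using the last positions. For a matrix $B$, put $\Phi(B)=Z^TBX$.

Given $a$, label by $+,0,-$ the blocks of size greater than, equal to, and less than $m_a$. Lidskii's matrices are the following functions of $B$:
$$\Phi_a=\begin{pmatrix}\Phi_{++}&\Phi_{+0}\\ \Phi_{0+}&\Phi_{00}\end{pmatrix},\qquad S_a=\Phi_{00}-\Phi_{0+}\Phi_{++}^{-1}\Phi_{+0},\qquad L_a=X\begin{pmatrix}-\Phi_{++}^{-1}\Phi_{+0}\\ I\\ 0\end{pmatrix}.$$
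Here $\Phi_{++}=\Phi_{a-1}$, which is empty if $a=1$.

Call $B$ *regular* if, for every $\lambda_0$, the matrix $\Phi_a$ is invertible whenever $m_a\ge2$, and every $S_a$ has simple spectrum. The regular matrices form a nonempty open set $\mathcal R$.

**Proposition 1.** The point $0$ is transversal if and only if $A'\xi\in\mathcal R$ for all $\xi\ne0$. For every $A_0\in\Sigma$, this holds for an open dense set of differentials $A'$.

Let $\gamma$ be a 1-periodic, positively oriented $C^1$ Jordan curve around $0$. Put
$$\rho(s)=\sup\{\|DA(\xi)-A'\|:|\xi|\le s\max|\gamma|\}.$$
Then $\rho(s)\to0$ as $s\to0$, and $\rho(s)=O(s)$ if $A$ is $C^2$.

**Theorem A (phases for any Jordan structure).** Let $0$ be transversal. Fix $\lambda_0$ and $a$, and put $m=m_a$ and $S(t)=S_a(A'\gamma(t))$. Let $\mu(t)$ be a continuous eigenvalue of $S(t)$, with parallel eigenvector $x(t)$. Let $\eta(t)$ be a continuous $m$-th root of $\mu(t)$. The following hold as $s\downarrow0$.

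**(a)** The matrix $A(s\gamma(t))$ has an eigenvalue $\lambda_0+s^{1/m}(\eta(t)+o(1))$ with a parallel eigenvector
$$v_s(t)=\exp\Big(-\frac{m-1}{2m}\int_0^t\frac{\dot\mu}{\mu}\Big)\,L_a(A'\gamma(t))\,x(t)+O\big(s^{1/m}+\rho(s)\big),$$
uniformly for bounded $t$. The exponential is omitted if $m=1$. All $n$ eigenvalues arise in this way.

**(b)** Suppose $\mu$ belongs to a cycle of $S$ of length $\ell$ with multiplier $h$. Let $\nu$ be the winding number of $\mu|_{[0,\ell]}$ about $0$, with the convention $\nu=1$ if $m=1$. Put $\kappa=\gcd(m,\nu)$. Then the corresponding $m\ell$ eigenvalues of $A(s\gamma(t))$ form $\kappa$ cycles of length $m\ell/\kappa$. Each has multiplier
$$(-1)^{(m-1)\nu/\kappa}\,h^{m/\kappa}+O\big(s^{1/\kappa}+\rho(s)\big).\tag{3}$$

**(c)** Suppose $r_a=1$. Then $\nu$ is odd. Label the $m$ eigenvalues by the roots $e^{2\pi ij/m}\eta$, $j\in\mathbb Z/m$. Normalize by $\varphi(v_j(0))=1$, where $\varphi$ is a fixed linear functional that does not vanish on $L_a(A'\gamma(0))$. Then
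$$\sigma(j)=j+\nu,\qquad h_j=e^{-i\pi\nu(m-1)/m}+O(s^{1/m}).$$
If $\lambda_0$ has only one Jordan block, then $\nu=\pm1$ and $\prod_jh_j=(-1)^{m-1}+O(s^2)$.

**(d)** For $m\ge2$, the exponent $1/m$ in (c) cannot be improved. For every $p>1$, there is a $C^1$ family with $\operatorname{dist}(A(\xi),\Sigma)\ge c|\xi|^p$ for which a multiplier has no limit.

The single-GCP theorem of [DP] corresponds to one block with $m=2$, all other eigenvalues being simple.

With several blocks, new behaviour appears. For block sizes $(4,3)$ and $\Phi(A'\xi)=\begin{pmatrix}\bar\xi&\xi\\-\xi&0\end{pmatrix}$, we get $S_2=\xi^2/\bar\xi$ and $\nu=3$. Three eigenvalues then split like $s^{1/3}$ but are not permuted at all.

**Theorem B (exact criterion for quantization).** Consider the limit of the multiplier (3).

1. If $r_a=1$, the limit is $(-1)^{m-1}$.
2. If $a=1$ and $r_1=2$, then $\ell=1$. Moreover $h=-1$ if $\operatorname{disc}S(t)$ has winding number zero, and $h=1$ otherwise.
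3. In every other case, each nonzero complex number occurs as the limit for some real-affine transversal family with the same $A_0$.

Consequently, the limiting multipliers of all transversal families through $A_0$ lie in $\{\pm1\}$ if and only if the Jordan block sizes of each eigenvalue, listed with repetition, satisfy
$$n_1\ge n_2>n_3>n_4>\cdots .$$

### Loops of any size

Let $\Omega$ be a Jordan domain with positively oriented piecewise $C^1$ boundary. Let $A$ be $C^1$ near $\bar\Omega$, with simple spectrum on $\partial\Omega$.

A *cluster* $\Lambda(\xi)$ is a group of $k$ eigenvalues, counted with multiplicity, that varies continuously near $\bar\Omega$ and stays disjoint from the other $n-k$. Any coalescence is allowed inside $\Omega$, within the cluster or within its complement. Let $P$ be the Riesz projector of $\Lambda$.

The $\varepsilon$-pseudospectrum of $A$ is $\{z:\|(z-A)^{-1}\|>1/\varepsilon\}$, spectrum included. Define $\delta=\delta(A,\Lambda)$ as the supremum of those $\varepsilon$ for which no component of this set meets both $\Lambda$ and the remaining spectrum. For normal $A$, it is half the spectral gap.

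The function $\delta$ is continuous for $0<k<n$. This is because the $(\varepsilon-\|E\|)$-pseudospectrum of $A+E$ lies in the $\varepsilon$-pseudospectrum of $A$.

**Theorem C (sharp phase bound).** Along $\partial\Omega$,
$$\prod_{j\in\Lambda}h_j=\operatorname{sgn}(\sigma|_\Lambda)\,e^{-\mathcal I},\qquad \mathcal I=\iint_\Omega\operatorname{tr}\big(P[\partial_1P,\partial_2P]\big)\,d\xi_1d\xi_2.\tag{4}$$
If $k=n$, then $\mathcal I=0$. Otherwise,
$$|\mathcal I|\le 2\min(k,n-k)\iint_\Omega\frac{\|\partial_1A\|\,\|\partial_2A\|}{\delta^2}\,d\xi_1d\xi_2.\tag{5}$$
For every $k$ and $n\ge5k$ the constant is best possible, even as a bound for $|\operatorname{Im}\mathcal I|$.

**Corollary D (localization from one phase).** Suppose $\sigma(j)=j$ and $h_j\ne1$. Then some $\xi\in\bar\Omega$ satisfies
$$\operatorname{dist}(A(\xi),\Sigma)^2\le\frac{2\operatorname{area}(\Omega)\,\|\partial_1A(\xi)\|\,\|\partial_2A(\xi)\|}{|\operatorname{Log}h_j|}.$$
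Here $\operatorname{Log}$ is the principal logarithm, so the denominator is at least $|\alpha_j|$ for $\alpha_j\in(-\pi,\pi]$.

It is suggested in [DP] that phases may reveal coalescing points which the permutation misses. Corollary D is a quantitative version of this idea. An exact coalescence cannot be inferred. For example, the matrix $\begin{pmatrix}1&\bar\xi\\ \xi&|\xi|^2\end{pmatrix}$ is never degenerate, yet (1) gives $h_1=h_2=-1$ on the unit circle.

**What is new.** To our knowledge, the new results are Theorem A for general Jordan structure, the metric characterization in Proposition 1, the classification in Theorem B, inequality (5), and Corollary D. The leading term for a single block is in [HRH]. Identity (4) is the familiar Stokes argument, as in [MKS] for $k=2$. Its case $k=n$ contains the sum rules of [DP].

## 3. Reduction of the phase integrand

Fix $\lambda_0$, $a$ and $m=m_a$. Let $\mathcal N$ be an open set with compact closure in $\mathcal R$, and put
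$$\tilde{\mathcal N}=\{p=(B,\eta):B\in\mathcal N,\ \det(\eta^m-S_a(B))=0\}.$$
The roots $\eta$ are simple, so $\tilde{\mathcal N}$ is an unramified covering of $\mathcal N$ with $mr_a$ sheets. An $m$-th root of unity $\zeta$ acts on it by $(B,\eta)\mapsto(B,\zeta\eta)$.

**Lemma 2.** There is $\varepsilon_0>0$ such that, for complex $|\varepsilon|<\varepsilon_0$ and $p\in\tilde{\mathcal N}$, there exist

* a number $\hat\eta(\varepsilon,p)$,
* an injective linear map $\Psi(\varepsilon,p):\ker(\eta^m-S_a(B))\to\mathbb C^n$,
* a 1-form $\theta_\varepsilon$ on $\tilde{\mathcal N}$.

They are holomorphic in $(\varepsilon,p)$ and have the following properties.

1. $\hat\eta(0,p)=\eta$, $\ \Psi(0,p)x=L_a(B)x$, and $\theta_0=0$.
2. For $\varepsilon\ne0$, the number $\lambda_0+\varepsilon\hat\eta$ is a simple eigenvalue of $A_0+\varepsilon^mB$. Let $w$ be a left eigenvector for it. Let $x(p),y(p)$ be local holomorphic right and left eigenvectors of $S_a(B)$ for $\eta^m$. Then $v=\Psi x$ is a right eigenvector, and
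$$\frac{w\,dv}{wv}=\frac{y\,dx}{yx}+\frac{m-1}{2}\frac{d\eta}{\eta}+\theta_\varepsilon.\tag{6}$$
Here $d$ acts on $p$ only, and the middle term is omitted if $m=1$.
3. $\zeta^*\theta_\varepsilon=\theta_{\zeta\varepsilon}$ whenever $\zeta^m=1$.

*Proof.* Assume $\lambda_0=0$. In this proof, $O(\varepsilon^j)$ means $\varepsilon^j$ times a holomorphic quantity, so such terms may be differentiated in $p$.

**Step 1: a bordered matrix.** We use the Grushin reduction (see [SZ]). Put
$$\mathcal G(\lambda,E)=\begin{pmatrix}\lambda-A_0-E&-Z\\ X^T&0\end{pmatrix},\qquad \mathcal G^{-1}=\begin{pmatrix}*&U\\-W&M\end{pmatrix}.$$
The columns of $X$ span $\ker A_0$, and those of $Z$ span a complement of $\operatorname{ran}A_0$. Hence $\mathcal G$ is invertible near $(0,0)$. Writing $A=A_0+E$, we have
$$(\lambda-A)U=ZM,\qquad W(\lambda-A)=MX^T,\qquad X^TU=I,\qquad WZ=I.\tag{7}$$
Also $\det(\lambda-A)=\det\mathcal G\,\det M$.

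At $E=0$, a block of size $m_b$ contributes the column $(1,\lambda,\dots,\lambda^{m_b-1})^T$ to $U$. It contributes the row $(\lambda^{m_b-1},\dots,\lambda,1)$ to $W$, and the diagonal entry $\lambda^{m_b}$ to $M$. Thus, at $E=0$,
$$WU=\operatorname{diag}\big(m_b\lambda^{m_b-1}I_{r_b}\big),\qquad W\partial_\lambda U=\operatorname{diag}\Big(\tbinom{m_b}{2}\lambda^{m_b-2}I_{r_b}\Big).\tag{8}$$

Differentiate the first identity in (7) and multiply by $W$. This shows that the derivative of $M$ in a direction $\dot E$ is $-W\dot EU$. Therefore
$$M(\lambda,E)=\operatorname{diag}(\lambda^{m_b}I_{r_b})-\Phi(E)+O(|\lambda|\|E\|+\|E\|^2).\tag{9}$$

**Step 2: scaling.** Put $\lambda=\varepsilon\chi$ and $E=\varepsilon^mB$, and define
$$T=\operatorname{diag}\big(\varepsilon^{\max(m-m_b,0)}I_{r_b}\big),\qquad N^R=\varepsilon^{-m}MT,\qquad N^L=\varepsilon^{-m}TM.$$
By (9), both $N^R$ and $N^L$ are holomorphic at $\varepsilon=0$. With $C=\operatorname{diag}(\chi^{m_b}I_{r_b})_{b>a}$, their values there are
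$$N^R=\begin{pmatrix}-\Phi_{++}&-\Phi_{+0}&0\\-\Phi_{0+}&\chi^m-\Phi_{00}&0\\-\Phi_{-+}&-\Phi_{-0}&C\end{pmatrix},\qquad N^L=\begin{pmatrix}-\Phi_{++}&-\Phi_{+0}&-\Phi_{+-}\\-\Phi_{0+}&\chi^m-\Phi_{00}&-\Phi_{0-}\\0&0&C\end{pmatrix}.$$

We have $\det N^R=\det N^L$ for all $\varepsilon$. At $\varepsilon=0$ this determinant is $\pm\det\Phi_{++}\det(\chi^m-S_a)\det C$. It has a simple root at $\chi=\eta$, since $\eta\ne0$ when $m\ge2$ and $C$ is empty when $m=1$. The implicit function theorem gives a holomorphic simple root $\hat\eta(\varepsilon,p)$. Hence $\varepsilon\hat\eta$ is a simple eigenvalue for $\varepsilon\neq0$.

At this root both matrices have corank one. Locally, choose holomorphic nonzero vectors with $N^R\tilde x=0$ and $\tilde yN^L=0$. At $\varepsilon=0$, their middle components $\tilde x_0,\tilde y_0$ are right and left eigenvectors of $S_a$, and $\tilde x_+=-\Phi_{++}^{-1}\Phi_{+0}\tilde x_0$.

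Let $Q(p)$ be the spectral projector of $S_a(B)$ for $\eta^m$. Normalize by $Q\tilde x_0=x$ and $\tilde y_0Q=y$. By (7),
$$v=UT\tilde x,\qquad w=\tilde yTW$$
are right and left eigenvectors for $\varepsilon\ne0$. Moreover, $v$ is the unique eigenvector with $Q(X^Tv)_0=x$. This defines $\Psi$, and $\Psi(0,p)x=L_ax$.

**Step 3: the integrand.** Setting $E=\varepsilon^mB$ changes $U$ and $W$ by $O(\varepsilon^m)$ from their values at $E=0$. Also $d\lambda=\varepsilon\,d\hat\eta$.

By (8), the matrices $TWUT$ and $TW(dU)T$ are therefore diagonal up to $O(\varepsilon^m)$. In both, the $b$-th diagonal block carries the factor
$$\varepsilon^{m_b-1+2\max(m-m_b,0)}=\varepsilon^{m-1+|m_b-m|}.$$
Only $b=a$ contributes at order $\varepsilon^{m-1}$. Thus
$$wv=\varepsilon^{m-1}\big(m\eta^{m-1}\,yx+O(\varepsilon)\big),$$
$$w\,dv=\varepsilon^{m-1}\Big(m\eta^{m-1}\,y\,dx+\tbinom m2\eta^{m-2}\,yx\,d\eta+O(\varepsilon)\Big).$$
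Dividing gives (6) with $\theta_\varepsilon=O(\varepsilon)$.

Replacing $x$ by $fx$ adds $df/f$ to both sides of (6), so $\theta_\varepsilon$ does not depend on the choices made. The local constructions agree on overlaps by uniqueness. Compactness of $\bar{\mathcal N}$ gives a uniform $\varepsilon_0$.

**Step 4: symmetry.** Up to a power of $\varepsilon$, the determinant $\det N^R$ equals $\det M(\varepsilon\chi,\varepsilon^mB)$. Uniqueness of the root gives
$$\hat\eta(\varepsilon,B,\zeta\eta)=\zeta\,\hat\eta(\zeta\varepsilon,B,\eta).$$
So $(\varepsilon,B,\zeta\eta)$ and $(\zeta\varepsilon,B,\eta)$ give the same matrix, the same eigenvalue and the same normalized eigenvector. The first two terms on the right of (6) are invariant under $\zeta$. Property 3 follows. ∎

Apply the lemma to every $\lambda_0$ and $a$, with $\varepsilon=s^{1/m_a}$. This gives $n$ eigenvalues of $A_0+sB$:
$$\lambda_0+s^{1/m_a}\big(\eta+O(s^{1/m_a})\big).\tag{10}$$
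Since $\eta\neq0$ whenever $m_a\ge2$, they are pairwise distinct for small $s>0$, uniformly for $B$ in compact subsets of $\mathcal R$. They therefore make up the whole spectrum.

## 4. Proofs of Proposition 1 and Theorem A

### Proof of Proposition 1

We first show that $\mathcal R$ is the complement of the zero set of the lowest homogeneous term of $B\mapsto\operatorname{disc}(A_0+B)$.

Let $B\in\mathcal R$ and insert (10) into the discriminant. Up to nonzero constants and powers of $s$, the leading contributions are as follows.

* Pairs within class $a$ give $(\operatorname{disc}S_a)^{m_a}(\det S_a)^{m_a-1}$.
* Pairs from classes $a<b$ of the same $\lambda_0$ give $(\det S_a)^{2m_br_b}$.
* Pairs from different $\lambda_0$ give constants.

Hence there are $N$ and $c_0\ne0$, independent of $B$, such that
$$s^{-N}\operatorname{disc}(A_0+sB)\to D(B)=c_0\prod_{\lambda_0}\prod_a(\operatorname{disc}S_a)^{m_a}(\det S_a)^{e_a},\qquad e_a=m_a-1+2\sum_{b>a}m_br_b.$$
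The discriminant is a polynomial and $\mathcal R$ is open. So $D$ is its lowest homogeneous term, and the convergence is locally uniform on all of $\mathbb C^{n\times n}$.

Put $\Delta_a=(\det\Phi_{a-1})^{2r_a-2}\operatorname{disc}S_a$. This is a polynomial in $B$, being the discriminant of the polynomial $\mu\mapsto\det(\Phi_a-\operatorname{diag}(0,\mu I_{r_a}))$. We have $\det S_a=\det\Phi_a/\det\Phi_{a-1}$ and
$$e_a-e_{a+1}-m_{a+1}(2r_{a+1}-2)=m_a+m_{a+1}.$$
This gives the polynomial identity
$$D=c_0\prod_{\lambda_0}\Big[(\det\Phi_q)^{m_q-1}\prod_{a<q}(\det\Phi_a)^{m_a+m_{a+1}}\prod_a\Delta_a^{m_a}\Big].$$
Thus $\mathcal R=\{D\ne0\}$.

Suppose $A'u\in\mathcal R$ for all unit vectors $u$. Choose $c>0$ so that the closed $2c$-neighbourhood $K$ of $\{A'u:|u|=1\}$ lies in $\mathcal R$. For small $s$ and $\|E\|\le cs$, we have $A(su)+E=A_0+sB$ with $B\in K$. This matrix has simple spectrum by (10), which proves (2).

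Conversely, assume (2) and fix a unit vector $u$. For small $s$, the polynomial $B\mapsto s^{-N}\operatorname{disc}(A_0+sB)$ has no zero in the ball $\|B-A'u\|<c/2$. Its limit $D$ is not identically zero. By Hurwitz's theorem, $D(A'u)\ne0$.

The condition on $A'$ is clearly open. For density, write $A'\xi=\xi_1B_1+\xi_2B_2$ and perturb so that $D(B_2)\ne0$. Then $t\mapsto D(B_1+tB_2)$ is a nonzero polynomial. Replacing $B_1$ by $B_1+i\tau B_2$ leaves it without real roots, for all but finitely many real $\tau$. By homogeneity, $D(A'\xi)\neq0$ for all $\xi\ne0$. ∎

### Proof of Theorem A

**(a)** Write $A(s\gamma(t))=A_0+sB_s(t)$ and $B_0(t)=A'\gamma(t)$. Then $\|B_s-B_0\|_{C^1}=O(\rho(s))$. By Proposition 1, the loops $B_s$ lie in one set $\mathcal N$ as in Lemma 2 for all small $s$.

Let $p_s=(B_s,\eta_s)$ be the lift of $B_s$ close to $(B_0,\eta)$. Let $x_s$ be the parallel eigenvector of $S_a(B_s)$ with $x_s(0)=Q(p_s(0))x(0)$. It solves the linear equation $\dot x_s=\big(\frac{d}{dt}Q(p_s)\big)x_s$. On bounded intervals we therefore have $\eta_s-\eta=O(\rho(s))$ in $C^1$, and $x_s-x=O(\rho(s))$ by Gronwall's inequality.

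Put $\varepsilon=s^{1/m}$. By (1) and (6), the eigenvector
$$v_s(t)=\exp\Big(-\frac{m-1}2\int_0^t\frac{\dot\eta_s}{\eta_s}-\int_{p_s|[0,t]}\theta_\varepsilon\Big)\,\Psi(\varepsilon,p_s(t))\,x_s(t)\tag{11}$$
is exactly parallel. Part (a) follows from Lemma 2(1) and (10).

**(b)** For small $s$, the loop $S_a(B_s)$ has the same $\ell$ and $\nu$ as $S$, and its multiplier is $h+O(\rho(s))$.

Put $\zeta=e^{2\pi i\nu/m}$, which has order $m/\kappa$. Then $p_s(t+\ell)=\zeta\cdot p_s(t)$. The lift therefore first closes after $m\ell/\kappa$ turns, which gives the cycle structure.

Over these turns, $\log\eta_s$ increases by $2\pi i\nu/\kappa$ if $m\ge2$, and $x_s$ is multiplied by $h^{m/\kappa}+O(\rho(s))$. This accounts for the main term in (3).

For the remaining factor in (11), put $\Theta_s(\omega)=\int_{p_s|[0,\ell]}\theta_\omega$. This function is holomorphic, vanishes at $0$, and is bounded on $|\omega|\le\varepsilon_0/2$ uniformly in $s$. By Lemma 2(3), the integral of $\theta_\varepsilon$ over the closed lift is
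$$\sum_{j=0}^{m/\kappa-1}\Theta_s(\zeta^j\varepsilon).$$
Only positive powers of $\varepsilon^{m/\kappa}$ survive in this sum. By Cauchy's estimates it is $O(s^{1/\kappa})$, which proves (3).

**(c)** Now $S_a$ is a scalar, so $\ell=1$ and we may take $x_s\equiv1$.

For $m\ge2$, the function $\xi\mapsto S_a(A'\xi)$ is odd and does not vanish for $\xi\neq0$. Its winding number $\nu$ is therefore odd. If $\lambda_0$ has only one block, this function is real-linear, so $\nu=\pm1$.

Formula (11) and the equality $B_s(1)=B_s(0)$ give
$$h_j=\frac{\varphi(v_j(1))}{\varphi(v_j(0))}=e^{-i\pi\nu(m-1)/m}\,(1+O(\varepsilon))\,\frac{\varphi(L_a(B_s(0)))+O(\varepsilon)}{\varphi(L_a(B_s(0)))+O(\varepsilon)}.$$
This is the stated estimate.

For the last assertion, apply identity (4), proved independently in Section 5, to the cluster near $\lambda_0$. The integrand is bounded, the area is $O(s^2)$, and an $m$-cycle has sign $(-1)^{m-1}$.

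**(d)** Let $m\geq2$, let $J$ be the nilpotent $m\times m$ Jordan block, and put $E=e_me_1^T$. For scalar functions $f,g$ of $\xi$, set
$$A=(I+gE)(J+fE)(I+gE)^{-1}.$$
The eigenvalues satisfy $\lambda^m=f$. The eigenvectors are
$$v=(I+gE)(1,\lambda,\dots,\lambda^{m-1})^T,\qquad w=(\lambda^{m-1},\dots,\lambda,1)(I+gE)^{-1}.$$
Since $E^2=0$,
$$\frac{w\,dv}{wv}=\frac{m-1}2\frac{d\lambda}\lambda+\frac{dg}{m\lambda^{m-1}}.$$

First take $f=\xi$ and $g=b\xi$ with $b\in\mathbb C$. This family is transversal, and the last term is $b\,d\lambda$. With $\varphi$ the first coordinate,
$$h_j=e^{-i\pi(m-1)/m}\exp\big(b(\lambda_j(0)-\lambda_{j+1}(0))\big).$$
For suitable $b$, the error in the phase has exact order $s^{1/m}$.

Next, given $p>1$, choose $m$ and $p'$ with $1<p'<p(m-1)/m$. Take the $C^1$ functions $f=|\xi|^pe^{im\phi}$ and $g=|\xi|^{p'}e^{i(m-1)\phi}$. The family $J+fE$ is transversal in the variable $f$, and the similarity is near the identity. Hence $\operatorname{dist}(A,\Sigma)\ge c|\xi|^p$.

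On $|\xi|=s$, the single-valued eigenvalue $s^{p/m}e^{i\phi}$ has multiplier
$$(-1)^{m-1}\exp\Big(-2\pi i\,\frac{m-1}{m}\,s^{\,p'-p(m-1)/m}\Big).$$
This has no limit as $s\to0$. ∎

## 5. Proofs of Theorem C and Corollary D

### The identity (4)

The bundle $\operatorname{ran}P$ is trivial over $\bar\Omega$. Approximating a continuous frame by a polynomial one and applying $P$ gives a $C^1$ frame $Y(\xi)\in\mathbb C^{n\times k}$. Put $Y^\flat=(Y^*Y)^{-1}Y^*P$. Then $Y^\flat Y=I$ and $YY^\flat=P$.

Write the matrix of parallel eigenvectors of the cluster as $V=YG$. The rows of $G^{-1}Y^\flat$ are the corresponding left eigenvectors. Hence
$$0=\operatorname{tr}(G^{-1}Y^\flat\dot V)=\operatorname{tr}(Y^\flat\dot Y)+\frac d{dt}\log\det G.$$
It follows that
$$\operatorname{sgn}(\sigma|_\Lambda)\prod_{j\in\Lambda}h_j=\frac{\det G(1)}{\det G(0)}=\exp\Big(-\oint_{\partial\Omega}\operatorname{tr}(Y^\flat dY)\Big).$$

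By Stokes' theorem, the integral equals $\iint_\Omega\operatorname{tr}(dY^\flat\wedge dY)$. For $C^1$ entries this is justified by mollification.

Finally, $(dP)Y=(I-P)dY$ and $Y^\flat dP=dY^\flat(I-P)$. With $\beta=Y^\flat dY=-(dY^\flat)Y$, these give
$$\operatorname{tr}(P\,dP\wedge dP)=\operatorname{tr}(dY^\flat\wedge dY)+\operatorname{tr}(\beta\wedge\beta)=\operatorname{tr}(dY^\flat\wedge dY).$$
This proves (4).

### The inequality (5)

Fix a matrix $A$, a cluster $\Lambda$ with $0<k<n$, and directions $B_1,B_2$. Let $P_1,P_2$ be the derivatives of $P$ in these directions, and put $F=\operatorname{tr}(P[P_1,P_2])$. Passing to the complementary cluster changes the sign of $F$. It therefore suffices to prove
$$|F|\le 2k\,\|B_1\|\|B_2\|/\delta^2.\tag{12}$$

**Step 1: a contour formula.** Put $R(z)=(z-A)^{-1}$ and take $0<\varepsilon<\varepsilon'<\delta$. Let $O$ be the union of those components of the $\varepsilon'$-pseudospectrum that meet $\Lambda$. It contains no other eigenvalue.

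The set $O_0=\{z\in O:\|R(z)\|\ge1/\varepsilon\}$ is compact and contains $\Lambda$. Choose a polygonal cycle $\mathcal C$ in $O\setminus O_0$ with index $1$ on $O_0$ and index $0$ outside $O$. Then $\|R\|\le1/\varepsilon$ on $\mathcal C$. We claim that
$$F=\frac1{2\pi i}\oint_{\mathcal C}\operatorname{tr}(RB_1R^2B_2)\,dz=-\frac1{2\pi i}\oint_{\mathcal C}\operatorname{tr}(RB_1R'B_2)\,dz.\tag{13}$$

Suppose first that $A$ is diagonalizable, and work in an eigenbasis. Use $P_l=\frac1{2\pi i}\oint RB_lR\,dz$ and take residues. Both sides of (13) then equal
$$\sum_{i\in\Lambda,\ j\notin\Lambda}\frac{(B_1)_{ij}(B_2)_{ji}-(B_2)_{ij}(B_1)_{ji}}{(\lambda_i-\lambda_j)^2}.$$
The general case follows by continuity.

A direct estimate of (13) would involve $n$, $\varepsilon^{-3}$ and the length of $\mathcal C$. We avoid this by writing the residue as the trace of a commutator, an idea due to Tate [T]; compare Helton and Howe [HH].

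**Step 2: a trace formula.** Let $\mathcal H$ be the closure in $L^2(\mathcal C,|dz|)$ of the functions holomorphic on $O$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$, and put $\Pi^\perp=I-\Pi$.

Let $\mathcal A$ be the algebra of rational functions whose finite poles are eigenvalues of $A$. For $f\in\mathcal A$, put $T_f=\Pi f|_{\mathcal H}$.

For holomorphic $u$, the principal parts of $fu$ in $O$ lie in a fixed finite-dimensional space. So $\Pi^\perp f\Pi$ has finite rank. Since $T_{fg}-T_fT_g=\Pi f\Pi^\perp g|_{\mathcal H}$, we can define
$$\tau(f,g)=\operatorname{tr}[T_f,T_g]=\operatorname{tr}(\Pi g\Pi^\perp f\Pi)-\operatorname{tr}(\Pi f\Pi^\perp g\Pi).$$
We show that
$$\tau(f,g)=\frac1{2\pi i}\oint_{\mathcal C}fg'\,dz.\tag{14}$$

Any three operators satisfy $[a,bc]+[b,ca]+[c,ab]=0$. Also, the commutator of a bounded operator with a finite-rank operator has trace zero. Therefore
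$$\tau(f,g_1g_2)=\tau(fg_1,g_2)+\tau(fg_2,g_1).$$

Consider the set of $g$ such that $\tau(f,g)=\tau(fg',z)$ for all $f\in\mathcal A$. By the last identity, it is an algebra containing $1$ and $z$. Taking $g_2=g_1^{-1}$ shows that it is closed under those inverses that lie in $\mathcal A$. So it is all of $\mathcal A$.

It remains to check (14) for $g=z$. By partial fractions, there are three cases.

* If $f=\psi'$ with $\psi\in\mathcal A$, then $\tau(f,z)=\tau(1,\psi)=0$.
* If $f=(z-\lambda)^{-1}$ with $\lambda\notin\Lambda$, then $f$ is holomorphic on $O$. So $T_f$ and $T_z$ commute, and $\tau(f,z)=0$.
* If $f=(z-\lambda)^{-1}$ with $\lambda\in\Lambda$, then $T_fT_{z-\lambda}=I$. Hence $[T_f,T_z]=I-T_{z-\lambda}T_f$ is idempotent. Its rank is at most that of $\Pi^\perp f\Pi$, which is at most one. It is nonzero, because the bounded functional $u\mapsto\oint_{\mathcal C} fu\,dz$ vanishes on the range of $T_{z-\lambda}$ but not on the constant $1$. So $\tau(f,z)=1$.

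This proves (14).

**Step 3: the rank bound.** Let $\Pi$ act componentwise on $L^2(\mathcal C;\mathbb C^n)$. Apply (14) to the entries of $f=RB_1$ and $g=RB_2$, and sum. By (13),
$$F=\operatorname{tr}(\Pi f\Pi^\perp g\Pi)-\operatorname{tr}(\Pi g\Pi^\perp f\Pi).\tag{15}$$

Let $u:O\to\mathbb C^n$ be holomorphic, with Taylor coefficients $u_l$ at $\lambda\in\Lambda$. Let $P_\lambda$ be the Riesz projector of $\lambda$. The principal part of $R$ at $\lambda$ is
$$R(z)P_\lambda=\sum_{j\ge0}(A-\lambda)^jP_\lambda\,(z-\lambda)^{-j-1}.$$
So the principal part of $Ru$ at $\lambda$ is $R(z)x_\lambda$, where $x_\lambda=\sum_l(A-\lambda)^lP_\lambda u_l$.

Consequently $\Pi^\perp Ru=\Pi^\perp Rx$, where $x=\sum_\lambda x_\lambda$ lies in the $k$-dimensional space $\operatorname{ran}P$. Thus $\Pi^\perp f\Pi$ and $\Pi^\perp g\Pi$ have rank at most $k$.

Each of the two operators in (15) therefore has rank at most $k$ and norm at most $\|B_1\|\|B_2\|/\varepsilon^2$. The modulus of a trace is at most the rank times the norm. Letting $\varepsilon\uparrow\delta$ proves (12), and hence (5).

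### Sharpness

Let $E_{ij}$ denote the $5\times5$ matrix units. For large $K>0$, take $\Lambda=\{0\}$ and
$$A=\begin{pmatrix}0&K^3\\0&K\end{pmatrix}\oplus\begin{pmatrix}K&K^3&K^5\\0&K&K^3\\0&0&K\end{pmatrix},\qquad B_1=E_{23}+E_{51},\qquad B_2=i(E_{23}-E_{51}).$$
Then $\|B_1\|=\|B_2\|=1$. Near the unit circle,
$$R_{12}=\frac{K^3}{z(z-K)},\qquad R_{35}=\frac{K^5z}{(z-K)^3},$$
and all other entries of $R$ are $O(K)$. Thus
$$K^{-2}R(z)\to-(z^{-1}E_{12}+zE_{35})$$
uniformly near the unit circle.

The limit has norm one on the circle, which separates $0$ from $K$. Hence $\delta\ge(1-o(1))K^{-2}$. Formula (13), evaluated on the unit circle, gives $K^{-4}F\to2i$. Together with (12), this yields $\delta^2F\to2i$.

For general $k$ and $n\ge5k$, take the direct sum of $k$ copies. Pad $A$ with $KI$, and pad $B_1,B_2$ with zeros. Then $\delta^2F\to2ki$.

Finally, perturb $A$ slightly to make its spectrum simple, and consider $A+\xi_1B_1+\xi_2B_2$ on a small disc. By continuity, the ratio of $|\operatorname{Im}\mathcal I|$ to the right side of (5) can be made arbitrarily close to $1$. ∎

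### Proof of Corollary D

If $A(\xi)\in\Sigma$ somewhere in $\Omega$, there is nothing to prove. Otherwise the spectrum is simple on a simply connected neighbourhood of $\bar\Omega$, and $\{\lambda_j\}$ is a cluster.

We use the theorem of Alam and Bora [AB]; see also [ABBO]. It states that, for $A\notin\Sigma$, the distance $\operatorname{dist}(A,\Sigma)$ equals the supremum of those $\varepsilon$ for which the $\varepsilon$-pseudospectrum has $n$ components. Every component contains an eigenvalue, so $\operatorname{dist}(A,\Sigma)\le\delta(A,\{\lambda_j\})$.

Theorem C now gives
$$|\operatorname{Log}h_j|\le|\mathcal I|\le2\iint_\Omega\frac{\|\partial_1A\|\|\partial_2A\|}{\operatorname{dist}(A,\Sigma)^2}\,d\xi_1d\xi_2 .$$
Take $\xi$ to be a point where the integrand is largest. ∎

## 6. Proof of Theorem B

**Part 1.** Here $h=1$. By Theorem A(c), $\nu$ is odd, and hence so is $\nu/\kappa$. The limit in (3) is $(-1)^{m-1}$.

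**Part 2.** Since $a=1$, the reduced matrix is real-linear in $\xi$, say $S=\xi C_0+\bar\xi C_1$. It has the same eigenvectors as $C(u)=C_0+uC_1$, where $u=\bar\xi/\xi$. Along $\gamma$, the point $u$ describes a loop of degree $-2$ in the unit circle. By (1), parallel transport along a loop contained in that circle depends only on its degree.

The polynomial $\operatorname{disc}C(u)$ has degree at most two and no zero on the circle. Let $n_0$ be its number of zeros in the unit disc. Then $\operatorname{disc}S=\xi^2\operatorname{disc}C(u)$ has winding number $2-2n_0$.

* If $n_0=0$, each eigenprojector of $C(u)$ is holomorphic near the closed disc. Then $\partial_2P=i\,\partial_1P$, so the integrand in (4) vanishes and $h=1$.
* If $n_0=2$, the same argument applies to $u'C_0+C_1$, where $u'=1/u$.
* If $n_0=1$, one turn of $u$ exchanges the eigenvalues. By (4) with $k=n=2$, this 2-cycle has multiplier $-1$. Two turns therefore give $h=-1$.

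In each case $\ell=1$.

**Part 3.** Any real-linear $\Phi(\xi)$ can be realized by adding $Z\Phi(\xi)X^T$ to $A_0$, independently for each $\lambda_0$. Start with $\Phi=\operatorname{diag}(4\xi,5\xi,6\xi,\dots)$ for every $\lambda_0$. For the chosen $\lambda_0$, we replace one principal $3\times3$ submatrix. Let $c\in\mathbb C$ be arbitrary.

*Case $a=1$, $r_1\ge3$.* On the first three indices use
$$2\xi I+\begin{pmatrix}0&0&\bar\xi\\0&0&\xi\\c\xi&(1-c)\bar\xi&0\end{pmatrix}.$$
This is a shifted complex version of the $\alpha$-$T_3$ model of [RMF]. Its eigenvalues are $2\xi$ and $2\xi\pm|\xi|$. The family is therefore transversal by Proposition 1.

For $\mu=2\xi+|\xi|$ we have $\ell=\nu=1$, and we may take
$$x=(e^{-i\phi},e^{i\phi},1)^T,\qquad y=(ce^{i\phi},(1-c)e^{-i\phi},1).$$
Then $y\,dx/(yx)=\frac i2(1-2c)\,d\phi$. By (1), $h=-e^{2\pi ic}$.

*Case $a\ge2$, $r_a\ge2$.* On the first index of class $1$ and the first two indices of class $a$, use
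$$\begin{pmatrix}\xi&\bar\xi&0\\0&c\bar\xi&\xi\\(c^2-1)\bar\xi&0&-c\bar\xi\end{pmatrix}.$$
With $u=\bar\xi/\xi$, the Schur complement of the first entry is
$$\bar\xi\begin{pmatrix}c&u^{-1}\\(1-c^2)u&-c\end{pmatrix},$$
whose eigenvalues are $\pm\bar\xi$. The matrix $S_a$ is the direct sum of this block and a diagonal matrix, and all other $S_b$ are diagonal. For $\xi\ne0$, each has distinct nonzero eigenvalues. So the family is transversal.

For $\mu=\bar\xi$ we have $\ell=1$ and $\nu=-1$, and we may take
$$x=(1,(1-c)u)^T,\qquad y=(1+c,u^{-1}).$$
Then $y\,dx/(yx)=\frac{1-c}2\,du/u$. Since $\oint du/u=-4\pi i$, we get $h=e^{-2\pi ic}$.

In both cases the limit in (3) is $(-1)^{m-1}h^m$, which takes every nonzero value as $c$ varies.

Finally, Parts 1 and 2 cover all classes exactly when $r_1\le2$ and $r_a=1$ for all $a\ge2$. This is the condition $n_1\ge n_2>n_3>\cdots$. ∎
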